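\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark*}{Remark}

\title{THE LIMIT CYCLES IN A GENERALIZED RAYLEIGH-LI\'ENARD OSCILLATOR: AN ELEMENTARY PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gavrilov and Iliev proved that under the six-parameter perturbation
$$\ddot{x}+ax+bx^3=(\lambda_1+\lambda_2 x^2+\lambda_3\dot{x}^2+\lambda_4x^4+\lambda_5\dot{x}^4+\lambda_6 x^6)\dot{x}$$
each open period annulus has cyclicity five, apart from the one outside the eight loop, whose cyclicity is at most six. We give a short, self-contained proof in the real domain. One rational substitution reduces the study of the displacement function to first order perturbation theory. The zeros of the resulting elliptic integrals are counted by Rolle's theorem, after a fifth derivative has been written as the integral of a square with respect to the coefficient $a$. We also show that the cyclicity of the exterior annulus is exactly six, as Gavrilov and Iliev conjectured.
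\end{abstract}

\tableofcontents

\section{Statement of the results}

Fix non-zero real numbers $a,b$, and put
$$g(x)=ax+bx^3,\qquad H=\tfrac12y^2+\tfrac12ax^2+\tfrac14bx^4 .$$
The generalized Rayleigh-Li\'enard oscillator is the planar system
\begin{equation}\label{sys}
X_\lambda:\ \left\{\begin{array}{l}\dot x=y,\\[1mm]
\dot y=-g(x)+(\lambda_1+\lambda_2x^2+\lambda_3y^2+\lambda_4x^4+\lambda_5y^4+\lambda_6x^6)y,\end{array}\right.
\end{equation}
with $\lambda\in\R^6$ small. Its limit cycles were investigated in \cite{WHC,ELT}, and the cyclicity problem for its period annuli was treated by Gavrilov and Iliev \cite{GI}.

The Hamiltonian system $X_0$ has no periodic orbit if $a,b<0$. Otherwise its period annuli are filled by ovals $\gamma(h)\subset\{H=h\}$, with $h$ in the following intervals:
$$\begin{array}{lll}
(i)&a>0,\ b>0\ \mbox{(global center)},&h>0;\\[1mm]
(ii)&a>0>b\ \mbox{(truncated pendulum)},&0<h<-a^2/4b;\\[1mm]
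(iii)&a<0<b\ \mbox{(eight loop)},&-a^2/4b<h<0\ \mbox{(two interior annuli)},\\[1mm]
&&h>0\ \mbox{(the exterior annulus)}.
\end{array}$$
We fix one annulus $\Pi$, call its interval $\Sigma$, and orient the ovals by the flow.

\subsection{Limit cycles}

The cyclicity of $\Pi$ is the largest number of limit cycles of $X_\lambda$ that can tend to a compact subset of $\Pi$ as $\lambda\to0$.

\begin{theorem}\label{main}
With respect to the deformation \eqref{sys}, the exterior period annulus of the eight loop has cyclicity six, and every other open period annulus of $X_0$ has cyclicity five.
\end{theorem}

This is the main theorem of \cite{GI}, together with the lower bound for the exterior annulus, which is stated there as a conjecture.

The proof in \cite{GI} computes the Melnikov functions of every order along every analytic arc, by induction and with tables of decompositions of one-forms. It passes from arcs to the full family by Nakayama's lemma and a blow-up. It counts zeros by Petrov's complex method \cite{Pe}, using the Picard-Lefschetz formula. These steps are replaced here by Theorems \ref{thd} and \ref{thz} below. We use no result of \cite{GI}, but we take from that paper the choice of parameters \eqref{mu}, the space $V$, and the idea of counting the zeros of the derivative.

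\subsection{Melnikov functions and the Bautin ideal}

For even $n\ge0$ and $h\in\Sigma$ let
$$I_n(h)=\oint_{\gamma(h)}x^ny\,dx,\qquad J_n(h)=I_n'(h)=\oint_{\gamma(h)}x^n\,dt,$$
where $dt=dx/y$, and let $V=\mathrm{Span}\{I_0,I_2,\dots,I_{10}\}$. The rightmost points of the ovals form a cross-section contained in $\{y=0\}$. We parametrize it by $h$ and denote by $d(h,\lambda)$ the displacement function of $X_\lambda$. It is analytic near $\Sigma\times\{0\}$. Put
\begin{equation}\label{mu}
(\mu_1,\dots,\mu_6)=(\lambda_1,\ \lambda_2+3a\lambda_3,\ \lambda_4+3b\lambda_3,\ \lambda_6,\ \lambda_5,\ \lambda_3^3).
\end{equation}

\begin{theorem}\label{thd}
There are functions $\psi_j$, analytic near $\Sigma\times\{0\}$, such that
\begin{equation}\label{div}
d(h,\lambda)=\sum_{j=1}^6\mu_j\,\psi_j(h,\lambda),
\end{equation}
and the six functions $\varphi_j(h)=\psi_j(h,0)$ span $V$.
\end{theorem}

A division of this kind is the classical starting point of Bautin's method, see \cite{Ro}. Here it comes directly from a change of variable which makes the only degenerate direction of the family reversible up to a term of order $\lambda_3^3$.

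\subsection{Zeros of elliptic integrals}

\begin{theorem}\label{thz}
Let $I=\sum_{j=0}^5c_jI_{2j}$ with $(c_0,\dots,c_5)\in\R^6\setminus\{0\}$. Then $I$ has at most $N$ zeros in $\Sigma$, counted with multiplicity, where $N=6$ for the exterior annulus and $N=5$ for the others. In each case some such $I$ has $N$ simple zeros.
\end{theorem}

The upper bounds are due to \cite{GI}. We deduce them from a property of
$$R(h)=J_2(h)/J_0(h),$$
the time average of $x^2$ along $\gamma(h)$: for every polynomial $p\ne0$ of degree at most two, the fifth derivative of $p^2R$ never vanishes. Sign conditions of this form, and their link with the kernel $(R(h)-R(k))/(h-k)$, come from the theory of monotone matrix functions of Loewner and Dobsch, see \cite{Do,He}. No theorem of that theory is needed. We verify the condition through an identity of Christoffel-Darboux type, obtained by letting $a$ vary (Lemma \ref{kernel}).

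\section{Calculation of the displacement function}

We prove Theorem \ref{thd}. Recall the first order Poincar\'e-Pontryagin formula: for the system $\dot x=y$, $\dot y=-g(x)+\delta f(x,y)$, the derivative of the displacement function with respect to $\delta$ at $\delta=0$ is $\oint_{\gamma(h)}f\,dx$. It follows by integrating $\dot H=\delta fy$.

Write $\varepsilon=\lambda_3$. In the linear coordinates $(\mu_1,\dots,\mu_5,\varepsilon)$ on the parameter space, the second equation of \eqref{sys} reads
$$\dot y=-g+\varepsilon(y^2-3xg)y+(\mu_1+\mu_2x^2+\mu_3x^4+\mu_4x^6+\mu_5y^4)y .$$
Let $d_0(h,\varepsilon)$ be the restriction of $d$ to $\mu_1=\dots=\mu_5=0$. By Taylor's formula, $d-d_0=\sum_{j=1}^5\mu_j\psi_j$ with analytic $\psi_j$. The Poincar\'e-Pontryagin formula gives
$$(\varphi_1,\varphi_2,\varphi_3,\varphi_4)=(I_0,I_2,I_4,I_6),\qquad \varphi_5=\oint_{\gamma(h)}y^5dx .$$

\begin{lemma}\label{cube}
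We have $d_0=\varepsilon^3\psi_6(h,\varepsilon)$, where $\psi_6$ is analytic and
$$\varphi_6(h)=\psi_6(h,0)=-2\oint_{\gamma(h)}x^3g(x)y^3dx .$$
\end{lemma}

\begin{proof}
The system in question is $\dot x=y$, $\dot y=\varepsilon y^3-(1+3\varepsilon xy)g$. Substitute
$$w=\frac{y}{1+\varepsilon xy},\qquad u=\varepsilon xw,\qquad\mbox{so that}\quad 1+\varepsilon xy=\frac1{1-u}.$$
For small $\varepsilon$, the map $(x,y)\mapsto(x,w)$ is a change of coordinates near any given compact set, and it is the identity on the cross-section. We find
$$\dot x=\frac w{1-u},\qquad \dot w=\frac{\dot y-\varepsilon y^3}{(1+\varepsilon xy)^2}=-(1+2u)(1-u)g .$$
Multiply the vector field by $1-u>0$. Since $(1+2u)(1-u)^2=1-3u^2+2u^3$, the result is
\begin{equation}\label{rev}
\dot x=w,\qquad \dot w=-g(x)\,(1-3\varepsilon^2x^2w^2+2\delta x^3w^3),
\end{equation}
with $\delta=\varepsilon^3$.

Now regard $\delta$ as an independent parameter, and let $D(h,\varepsilon,\delta)$ be the displacement function of \eqref{rev}. For $\delta=0$ the system is invariant under $(w,t)\mapsto(-w,-t)$. The orbits near $\gamma(h)$ meet the axis $w=0$ twice, so they are closed. Hence $D=\delta\,\Psi(h,\varepsilon,\delta)$ with $\Psi$ analytic. By the Poincar\'e-Pontryagin formula, $\Psi(h,0,0)=-2\oint x^3gy^3dx$. Finally, $d_0(h,\varepsilon)=D(h,\varepsilon,\varepsilon^3)$.
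\end{proof}

This proves \eqref{div}. On an oval we have $y\,dy=-g\,dx$, so integration by parts gives
$$\oint x^ny^{m+2}dx=\frac{m+2}{n+1}\oint x^{n+1}g\,y^mdx .$$
Applying this with $m=3$ and $m=1$, we get
$$\varphi_5=5a^2I_4+8abI_6+3b^2I_8,\qquad
\varphi_6=-\tfrac65a^2I_6-\tfrac{72}{35}abI_8-\tfrac67b^2I_{10}.$$
As $b\neq0$, the $\varphi_j$ are obtained from $I_0,\dots,I_{10}$ by an invertible triangular matrix. Theorem \ref{thd} is proved.

\section{Zeros of elliptic integrals}

\subsection{Variation of the coefficient $a$}

The integrals $I_n,J_n$ are analytic in $(h,a)$ as long as the oval persists. We keep $b$ fixed, use a prime for $\partial_h$, and put
$$G=J_2',\qquad L(h,k,a)=\frac{J_2(h,a)J_0(k,a)-J_2(k,a)J_0(h,a)}{h-k}.$$
The function $L$ is analytic across $h=k$.

\begin{lemma}\label{kernel}
$\partial_aL(h,k,a)=-2\,G(h,a)\,G(k,a)$.
\end{lemma}

\begin{proof}
At fixed $x$ and $h$ we have $\partial_ay=-x^2/2y$. Thus $\partial_aI_n=-\frac12J_{n+2}$, and $\partial_aJ_n=-\frac12J_{n+2}'$. Also $I_0=-\oint x\,dy=aJ_2+bJ_4$, whence $J_0=aG+bJ_4'$. Therefore
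\begin{equation}\label{da}
2\,\partial_aJ_0=-G,\qquad 2b\,\partial_aJ_2=aG-J_0 .
\end{equation}
Next, multiply the identity
\begin{equation}\label{sq}
4bH+a^2=2by^2+(a+bx^2)^2
\end{equation}
by $x^2dt$ and integrate. Since $\oint g^2dt=-\oint g\,dy=aI_0+3bI_2$, we obtain
\begin{equation}\label{pf0}
(4bh+a^2)J_2=aI_0+5bI_2 .
\end{equation}
Its derivative is the familiar Picard-Fuchs relation
\begin{equation}\label{pf}
(4bh+a^2)\,G=aJ_0+bJ_2 .
\end{equation}
By \eqref{da} and then \eqref{pf},
\begin{align*}
2b(h-k)\,\partial_aL&=G(h)\,(aJ_0+bJ_2)(k)-G(k)\,(aJ_0+bJ_2)(h)\\
&=4b(k-h)\,G(h)G(k).\qedhere
\end{align*}
\end{proof}

We shall let $a$ tend to $+\infty$. For $a>0$, the scaling $(x,y)\mapsto(\sqrt a\,x,ay)$ gives $J_n(h,a)=a^{(n-1)/2}J_n(h/a^2,1)$. The functions $J_n(h,1)$ are analytic at $h=0$, because the origin is a non-degenerate center. Consequently
\begin{equation}\label{scale}
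L(h,k,a)=a^{-2}L(h/a^2,k/a^2,1),
\end{equation}
where $L(\cdot,\cdot,1)$ is analytic at $(0,0)$. Write $J_0(h,1)=\sum t_mh^m$, with $t_0=2\pi$. Then $J_0(h,a)=\sum t_mh^ma^{-2m-1/2}$ for small $h/a^2$, and \eqref{da} yields
\begin{equation}\label{ser}
G(h,a)=\sum_{m\ge0}(4m+1)\,t_m\,h^ma^{-2m-3/2}.
\end{equation}
The derivative of \eqref{pf} is $(4bh+a^2)G'+3bG=aJ_0'$. Comparing coefficients in it, we find
$$4(m+1)^2t_{m+1}=-b(4m+1)(4m+3)\,t_m .$$
So no $t_m$ vanishes.

\subsection{The fifth derivative}

\begin{lemma}\label{fifth}
Let $p\neq0$ be a real polynomial of degree at most two. For every period annulus, $(p^2R)^{(5)}$ has no zero in $\Sigma$.
\end{lemma}

\begin{proof}
\emph{Ovals surrounding the origin.} These are the ovals of cases $(i)$, $(ii)$ and of the exterior annulus. Fix $h_0\in\Sigma$. The oval $\gamma(h_0)$ persists when $a$ is replaced by any $\alpha\ge a$. Indeed, for $b>0$ the only requirement is $h_0>0$, and for $b<0$ the upper limit $-\alpha^2/4b$ increases with $\alpha>0$.

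For functions $f$ analytic near $h_0$, define
$$\ell(f)=\frac{d^2}{dh^2}\bigg|_{h=h_0}\frac{p(h)f(h)}{J_0(h,a)} .$$
This is a linear combination of $f(h_0),f'(h_0),f''(h_0)$. It is non-trivial, since $p$ cannot have a triple zero. Hence one of $\ell(1),\ell(h),\ell(h^2)$ is non-zero, and \eqref{ser} shows that $\ell(G(\cdot,\alpha))$ does not vanish identically for large $\alpha$.

Let $E(\alpha)$ be the result of applying this fixed functional $\ell$ to $L(h,k,\alpha)$ in each of the variables $h$ and $k$. By \eqref{scale}, $E(\alpha)\to0$ as $\alpha\to+\infty$. By Lemma \ref{kernel}, $dE/d\alpha=-2\,[\ell(G(\cdot,\alpha))]^2$. Thus
$$E(a)=2\int_a^\infty[\ell(G(\cdot,\alpha))]^2d\alpha>0 .$$
On the other hand, by definition,
$$E(a)=\partial_h^2\partial_k^2\Big|_{h=k=h_0}\ p(h)p(k)\frac{R(h)-R(k)}{h-k}.$$
Let $p_i$ and $r_i$ be the Taylor coefficients of $p$ and $R$ at $h_0$. The last quotient equals $\sum_{i,j\ge0}r_{i+j+1}(h-h_0)^i(k-h_0)^j$. Therefore
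$$E(a)=4\sum_{i,j=0}^2p_ip_jr_{5-i-j}=\frac4{5!}\,(p^2R)^{(5)}(h_0),$$
and $(p^2R)^{(5)}(h_0)>0$.

\medskip\noindent
\emph{The interior annuli.} Here $a<0<b$, and $x\ne0$ on $\gamma(h)$. The Riccati substitution $z=y/x$ reduces this case to $(ii)$. Along $\gamma(h)$ the function $z$ is periodic and non-constant, and
$$\dot z=-a-bx^2-z^2,\qquad \ddot z=-2z(bx^2+\dot z)=2az+2z^3 .$$
So $z$ runs along an oval of the truncated pendulum with coefficients $(-2a,-2)$ in place of $(a,b)$. By \eqref{sq}, its energy is
$$\tfrac12\dot z^2-az^2-\tfrac12z^4=\tfrac12(a+bx^2)^2+by^2=2bh+\tfrac12a^2 .$$
Let $\tilde R$ be the function $R$ of that pendulum. Averaging the equation for $\dot z$ over a period gives
$$bR(h)=-a-\tilde R(2bh+\tfrac12a^2).$$
The change of variable is affine and $(p^2)^{(5)}=0$, so the first part of the proof gives $(p^2R)^{(5)}<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thz}}

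\emph{Upper bounds.} Integrate $\frac d{dt}(x^{n+1}y)=(n+1)x^ny^2-x^{n+1}g$ over a period, using $y^2=2h-ax^2-\frac12bx^4$. This gives
$$(n+3)\,bJ_{n+4}=4(n+1)\,hJ_n-2(n+2)\,aJ_{n+2}.$$
Hence $J_0,J_2,\dots,J_{10}$ are obtained from $J_0,J_2,hJ_0,hJ_2,h^2J_0,h^2J_2$ by a constant invertible triangular matrix. It follows that
$$I'=pJ_2+qJ_0,$$
where $p,q$ are polynomials of degree at most two, not both zero. The period $J_0$ is positive. If $p=0$, then $I'$ has at most two zeros. If $p\neq0$, consider
$$p\,I'/J_0=p^2R+pq .$$
Since $\deg pq\le4$, Lemma \ref{fifth} shows that the fifth derivative of this function has no zero. By Rolle's theorem $I'$ has at most five zeros, and $I$ has at most six, counted with multiplicity.

On every annulus but the exterior one, the ovals shrink to a center at the left end of $\Sigma$, and $I$ tends to zero there. Then $I'$ has at least as many zeros in $\Sigma$ as $I$, so $I$ has at most five.

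\medskip\noindent
\emph{Sharpness.} It suffices to find $N$ distinct zeros, since the upper bound forces them to be simple. For $N=5$, any five points can be prescribed: they impose five linear conditions on six coefficients.

Consider the exterior annulus. By Green's formula, $I_n$ is the integral of $x^n$ over the region bounded by $\gamma(h)$. The scaling $(x,y)\mapsto(h^{1/4}x,h^{1/2}y)$ then shows that
\begin{equation}\label{inf}
I_n(h)\sim C_nh^{(n+3)/4}\quad\mbox{as }h\to+\infty,\qquad C_n>0 .
\end{equation}
As $h\to0^+$, the integrals $I_0,I_2$ have positive limits, $J_2$ stays bounded by \eqref{pf0}, and the period $J_0$ tends to $+\infty$. So
$$(I_2/I_0)'=(J_2I_0-J_0I_2)/I_0^2$$
is negative for small $h$, whereas $I_2/I_0\to+\infty$ as $h\to+\infty$. (This lack of monotonicity is classical, see \cite{Ca}.) Thus, for a suitable constant $c$, the function $I_2-cI_0$ has alternating signs at three points.

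Suppose that $F\in\mathrm{Span}\{I_0,\dots,I_{n-2}\}$ has alternating signs at $h_1<\dots<h_s$. Take a small $\eta$ with $\eta F(h_s)<0$. Then $F+\eta I_n$ has the same signs as $F$ at these points, and by \eqref{inf} it has the sign of $\eta$ at some $h_{s+1}>h_s$. Doing this for $n=4,6,8,10$ produces a function in $V$ with alternating signs at seven points, hence with six distinct zeros. Theorem \ref{thz} is proved.

\section{Limit cycles}

We prove Theorem \ref{main}. Let $N$ be as in Theorem \ref{thz}. That theorem shows that $\dim V=6$, so $\varphi_1,\dots,\varphi_6$ is a basis of $V$.

Suppose that $N+1$ limit cycles tend to a compact subset of $\Pi$ along a sequence $\lambda\to0$. Then $\lambda\ne0$, and far enough along the sequence $d(\cdot,\lambda)$ has at least $N+1$ zeros in a fixed compact interval $S\subset\Sigma$. By \eqref{mu}, the vector $\mu=(\mu_1,\dots,\mu_6)$ is non-zero. After passing to a subsequence, $\mu/|\mu|$ tends to a unit vector $c$. By \eqref{div},
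$$\frac{d(\cdot,\lambda)}{|\mu|}\longrightarrow\sum_{j=1}^6c_j\varphi_j$$
uniformly on $S$, with all derivatives. By Rolle's theorem, the limit has at least $N+1$ zeros in $S$, counted with multiplicity. It is a non-zero element of $V$, which contradicts Theorem \ref{thz}.

Conversely, let $I=\sum c_j\varphi_j$ have $N$ simple zeros. Define $\lambda(\tau)$ by
$$\mu_j=\tau^3c_j\quad(1\le j\le5),\qquad \lambda_3=\tau\sqrt[3]{c_6}.$$
Then $\lambda(0)=0$, and \eqref{div} gives $d(h,\lambda(\tau))=\tau^3\big(I(h)+O(\tau)\big)$, with an analytic remainder. By the implicit function theorem, for small $\tau\neq0$ the field $X_{\lambda(\tau)}$ has $N$ hyperbolic limit cycles. They tend to the ovals given by the zeros of $I$. The cyclicity of $\Pi$ is therefore $N$. \qed

\begin{remark*}
The Bautin ideal found in \cite{GI} is recovered as well. By \eqref{div}, the Taylor coefficients of $d$ at a point $h_0\in\Sigma$ lie in the ideal $(\mu_1,\dots,\mu_6)$ of $\R\{\lambda\}$. Since the $\varphi_j$ are analytic and linearly independent, six of these coefficients are obtained from $\mu_1,\dots,\mu_6$ by an analytic matrix which is invertible at $\lambda=0$. So the coefficients generate this ideal.
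\end{remark*}

\end{document}
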